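# At most half of a soliton can rotate in the ground state

Claude

*Autonomous unpublished manuscript*

In their Comment [1], Syrwid, Kosior and Sacha find that the chiral bright soliton proposed as a time crystal by Öhberg and Wright [2] is at rest when its energy is minimal. Their calculation concerns a strongly localized mean-field solution and leaves room for a slow rotation at finite particle number $N$. We bound such rotation in the exact quantum dynamics, for every $N$ and every Hamiltonian. In a ground state, the density-density correlation seen from a rotating frame falls to one half of its initial value within half a revolution [Eq. (7)]. We extend the bound to finite temperature [Eq. (9)] and to nonuniform motion [Eq. (12)]. We then show that both halves are optimal. For every $N\ge2$, bosons with a suitable density-dependent gauge potential come arbitrarily close to the bound, and half of their correlation peak can circle the ring forever [Eq. (18)].

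Wilczek's genuine time crystal is a localized clump of particles that travels around a ring in the lowest energy state [3]. Bruno's no-go theorem addresses rings with a constant flux [4]. The theorems of Watanabe, Oshikawa and Koma restrict the interactions and take the thermodynamic limit at fixed time [5], and many-body interactions can evade them [6]. After the mean-field analysis of the chiral model was extended to a finite ring [7], the debate moved to finite $N$ [8]. In simulations of Wilczek's model, a soliton created by detecting one particle decays before completing a turn [9]. For a chiral model with $N=2,3$, several turns were reported after an imprecise detection [10]. Most recently, Massaro and del Campo found a ground-state correlation peak that disperses, revives and drifts indefinitely [11], and Chernodub and Wilczek proposed a rotating semiclassical ground state [12]. These works leave open how much rotation a finite quantum system in equilibrium can display.

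We set $\hbar$, the mass and the ring radius to one. A many-body form of the chiral soliton model is

$$
H=\frac12\sum_{j}(p_j-A_j)^2+\sum_{i<j}v(x_i-x_j),\qquad A_j=\alpha+\sum_{i\ne j}a(x_j-x_i), \tag{1}
$$

with even, $2\pi$-periodic $a$ and $v$. For contact kernels its mean-field energy is that of Refs. [1,2]. Our bounds do not use the form (1). In them $H$ is any self-adjoint Hamiltonian of particles on the ring, possibly with internal states. The average $\langle\cdot\rangle$ is taken in any ground state ($\beta=\infty$) or in a Gibbs state $e^{-\beta H}/Z$.

Let $Q(\theta)=q(x_1-\theta,\dots,x_N-\theta)$, where $q$ is bounded, real and symmetric, and subtract the angular average so that $\int Q(\theta)d\theta=0$. The main example is the smeared density fluctuation $Q(\theta)=\sum_jf(x_j-\theta)$. As in Ref. [5], we look for motion in a two-time correlation,

$$
G(x,t)=\mathrm{Re}\int_0^{2\pi}\frac{d\theta}{2\pi}\,\langle Q(\theta+x,t)\,Q(\theta,0)\rangle,\qquad K(t)=\frac{G(ut,t)}{G(0,0)}, \tag{2}
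$$

where $G(0,0)>0$. A pattern rotating rigidly with velocity $u$ gives $K(t)=1$ at all times. Without loss of generality $u>0$.

The harmonics $Q_k=\int e^{ik\theta}Q(\theta)\,d\theta/2\pi$ satisfy $Q_k^\dagger=Q_{-k}$. They commute because they are functions of the positions. Hence $S_k=\langle Q_k^\dagger Q_k\rangle=S_{-k}$, and by Parseval's identity the weights $w_k=2S_k/G(0,0)$, $k\ge1$, add up to one. For $S_k>0$ write

$$
F_k(t)=\frac{\langle Q_k^\dagger Q_k(t)\rangle}{S_k}=\int e^{i\omega t}\,d\nu_k(\omega),
$$

where $\nu_k$ is the probability distribution of the energy transferred by $Q_k$. Then

$$
\frac{G(x,t)}{G(0,0)}=\sum_{k\ge1}w_k\,\mathrm{Re}\big[e^{-ikx}g_k(t)\big],\qquad g_k=\frac{F_k+F_{-k}^*}{2}. \tag{3}
$$

In a ground state every $\nu_k$ is supported on $\omega\ge0$. In a Gibbs state the usual detailed balance gives

$$
\int e^{-\beta\omega}d\nu_k=\sum_{m,n}\frac{e^{-\beta E_m}}{ZS_k}\,|\langle m|Q_k|n\rangle|^2=\frac{S_{-k}}{S_k}=1. \tag{4}
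$$

Let us average $K$ over an interval $[0,\tau]$ with a normalized sine weight,

$$
\overline K=\frac{\pi}{2\tau}\int_0^\tau\sin\frac{\pi t}{\tau}\,K(t)\,dt.
$$

This average turns $\cos\omega t$ into $L(\omega\tau/\pi)$, where

$$
L(s)=\frac12\int_0^\pi\sin x\,\cos sx\,dx=\frac{\cos^2(\pi s/2)}{1-s^2} \tag{5}
$$

is Logan's extremal function [13]. The integral shows that $L\le1$ and that $L$ decreases on $[0,1]$. The closed form shows that $L\le0$ for $|s|\ge1$. From Eq. (3),

$$
\overline K=\frac12\sum_{k\ge1}w_k\left[\int L\Big(\frac{(\omega-ku)\tau}{\pi}\Big)d\nu_k+\int L\Big(\frac{(\omega+ku)\tau}{\pi}\Big)d\nu_{-k}\right]. \tag{6}
$$

The first integral is at most one. In a ground state, the argument of $L$ in the second integral is at least $ku\tau/\pi$. Therefore

$$
\boxed{\;\overline K\le\frac12+\frac12\sum_{1\le k<\pi/(u\tau)}w_k\,L\Big(\frac{ku\tau}{\pi}\Big).\;} \tag{7}
$$

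For $u\tau\ge\pi$ the sum is empty. *In any ground state of any Hamiltonian, and for any $u>0$, there is a time $t\le\pi/u$ at which $K(t)\le1/2$.* The velocity may depend on $N$ in any way. In particular, the result covers the chiral model at every flux and coupling, with any self-adjoint regularization of its contact terms.

A narrow soliton is constrained much more strongly. If $K\ge V>1/2$ on $[0,\tau]$, Eq. (7) gives $u\tau\le\pi\max_kw_k/(2V-1)$. For example, the weights of the profile $\cosh^{-2}(x/b)$ of Ref. [1] have $\max_kw_k\simeq3b/\pi$ for $b\ll1$. The distance traveled is then at most about $3b/(2V-1)$, which is of the order of the soliton width.

In a Gibbs state we bound the second integrand in Eq. (6) by $e^{-\beta(\omega+ku-\pi/\tau)}$, which exceeds one wherever that integrand is positive. Equation (4) then gives

$$
\overline K\le\frac12+\frac12\sum_{k\ge1}w_k\,e^{-\beta(ku-\pi/\tau)}. \tag{8}
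$$

Consequently, *if $K\ge V>1/2$ throughout $[0,\tau]$, then*

$$
\boxed{\;u\le\frac{\pi}{\tau}+\frac1\beta\ln\frac1{2V-1}.\;} \tag{9}
$$

These bounds also describe an experiment with projective measurements. Take $Q(\theta)=\mathrm{sgn}\sum_j\cos(x_j-\theta)$, which tells in which half of the ring the clump lies. Measure it at a uniformly random $\theta$, and measure $Q(\theta+ut)$ a time $t$ later. For $\Pi_\pm=(1\pm Q)/2$ and any $Q'$ we have $\Pi_+Q'\Pi_+-\Pi_-Q'\Pi_-=\{Q,Q'\}/2$. The two outcomes therefore agree with probability $[1+K(t)]/2$, back-action included [14]. A rotating soliton would make them always agree. In a ground state the probability drops to $3/4$ within half a revolution.

We now drop the assumption of uniform motion. In Eq. (3), $|g_k(t)|$ is the visibility of the $k$th harmonic, and its phase gives the displacement. Suppose that $|g_k|\ge V>1/2$ on $[0,\tau]$. Write $g_k=|g_k|e^{ik\xi(t)}$ with continuous $\xi$ and $\xi(0)=0$, and put $\delta=2V-1$ and $F=F_{-k}$. Since $|F_k|\le1$, Eq. (3) implies $\mathrm{Re}(Fe^{ik\xi})\ge\delta$. The modulus of $F$ and its continuous phase $\varphi$, with $\varphi(0)=0$, thus obey

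$$
\delta\le|F(t)|\le1,\qquad|\varphi(t)+k\xi(t)|\le\arccos\delta. \tag{10}
$$

Because $F(-t)=F(t)^*$, the first bound holds on $[-\tau,\tau]$ and $\varphi$ is odd.

We limit the decrease of $\varphi$ by analyticity in the thermal strip, a tool familiar from the bound on chaos [15]. The function $F(t+iy)$ is analytic for $0<y<\beta$ and continuous up to the boundary. It satisfies $|F|\le\int e^{-y\omega}d\nu_{-k}\le1$, by Eq. (4) and Jensen's inequality, or by $\omega\ge0$ when $\beta=\infty$. Thus $\ln|F|$ is subharmonic and nonpositive, and

$$
\ln|F(t+iy)|\le\int_{-\tau}^{\tau}\mathcal P_y(t-s)\ln|F(s)|\,ds,\qquad
\mathcal P_y(s)=\frac{\sin(\pi y/\beta)}{2\beta\,[\cosh(\pi s/\beta)-\cos(\pi y/\beta)]}.
$$

The Poisson kernel $\mathcal P_y$ has integral $1-y/\beta$ and is at most $y/(\pi s^2)$. Both facts remain true for $\beta=\infty$, where $\mathcal P_y=y/[\pi(s^2+y^2)]$. Integrating against $\zeta(t)=(1-|t|/\tau)_+$ and using Eq. (10), we get

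$$
\int\zeta(t)\ln\left|\frac{F(t+iy)}{F(t)}\right|dt\le\ln\frac1\delta\int(\zeta-\mathcal P_y*\zeta)_+\,dt. \tag{11}
$$

To estimate the right side, write

$$
\zeta-\mathcal P_y*\zeta=\frac y\beta\,\zeta+\int_0^\infty\mathcal P_y(s)\,\Delta_s\,ds,\qquad\Delta_s(t)=2\zeta(t)-\zeta(t+s)-\zeta(t-s).
$$

Clearly $\Delta_s\le2\zeta$. Also $\Delta_s\le2(s-|t|)_+/\tau$, because $\zeta$ is $1-|t|/\tau$ plus a convex function. Hence $\int(\Delta_s)_+dt\le\min(2\tau,2s^2/\tau)$, and the last integral in Eq. (11) is at most $y(\tau/\beta+4/\pi)$.

For small $y$, $F$ has no zeros in the rectangle $[-\tau,\tau]\times[0,y]$. By the Cauchy–Riemann equations, the left side of Eq. (11) equals $\int_0^ydy'\int\zeta'(t)\arg F(t+iy')\,dt$. Dividing by $y$ and letting $y\to0$ gives

$$
-\frac2\tau\int_0^\tau\varphi\,dt\le\Big(\frac\tau\beta+\frac4\pi\Big)\ln\frac1\delta .
$$

We combine this with Eq. (10), and repeat the argument with $F=F_k$ for the opposite direction. *Whenever $|g_k|\ge V>1/2$ on $[0,\tau]$,*

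$$
\boxed{\;\left|\frac k\tau\int_0^\tau\xi(t)\,dt\right|\le\arccos(2V-1)+\Big(\frac2\pi+\frac{\tau}{2\beta}\Big)\ln\frac1{2V-1}.\;} \tag{12}
$$

In a ground state the right side does not depend on $\tau$. Thus no sustained drift, uniform or not, is possible at any visibility $V>1/2$.

Next we show that Eq. (7) cannot be improved, even for bosons with the Hamiltonian (1). Fix $N\ge2$, an integer $M\ge1$ and arbitrary numbers $e_n>0$ for $0<|n|\le M$, and set $e_0=0$. We construct a bound cluster whose lowest excitation energy at total angular momentum $n$ is $ue_n$, for some $u>0$. The gauge potential couples the center of mass to the relative motion, as in the two-body problem of Ref. [16]. We use this coupling to create a flat Landau level, and then shape the level with $v$.

Let $D(n)$ be the Lagrange polynomial interpolating $e_n$ for $|n|\le M$, plus $C\prod_{|j|\le M}(n-j)^2$. Its degree is $d=4M+2$. We take $C>0$ so large that $D(n)\ge1$ at all integers $|n|>M$. Put $N_1=\lfloor N/2\rfloor$, $N_2=N-N_1$ and $\mu=N_1N_2/N$. For a small length $\ell$ define

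$$
\kappa=\ell\sqrt{\mu/N},\quad\Lambda=\ell^{-1/2},\quad\eta=\ell^{2d+1},\quad\varepsilon=\ell^{4d},\quad u=\frac{\varepsilon}{2\mu\ell^2},\quad B=(\Lambda/\kappa)^d.
$$

All estimates in the construction refer to $\ell\to0$. Since $B\propto\ell^{-3d/2}$, both $\varepsilon B^2$ and $B\eta/\ell$ tend to zero. The polynomial $W(s)=e^{-\partial_s^2/4}D(s/\kappa)$ satisfies

$$
\int W(s)\,\phi_n(s)^2\,ds=D(n),\qquad\phi_n(s)=\pi^{-1/4}e^{-(s-\kappa n)^2/2}. \tag{13}
$$

For $|s|\le\Lambda$, both $W$ and $W'$ are $O(B)$. For $\Lambda/4\le|s|\le\Lambda$ the leading power dominates, so $W\ge cB$ there, with a constant $0<c<1$.

Set $\alpha=0$. At pair distances $r<\eta$ let $a=v=0$. For $3\sqrt\ell<r<5\sqrt\ell$ let

$$
a=\frac{s}{2\kappa N_1N_2},\qquad v=-v_0+\frac{uW(s)}{N_1N_2},\qquad s=\frac{r-4\sqrt\ell}{\ell}\in(-\Lambda,\Lambda). \tag{14}
$$

All other distances are excluded by hard walls.

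An allowed configuration lies in a short arc and consists of groups of diameter less than $\eta$. There are at most two groups, because three points on a line cannot have all their distances between $3\sqrt\ell$ and $5\sqrt\ell$. The Hamiltonian conserves the sizes $n_1,n_2$ of the groups, and $v_0$ enters only through the constant $-v_0n_1n_2$. We choose $v_0$ last, so large that the ground state has sizes $N_1,N_2$. For odd $N$ the two orderings of the groups have the same spectrum, by reflection combined with complex conjugation, and we work in one of them.

Write the positions in the left and right groups as $X_1+y_i$ and $X_2+z_j$, with $\sum y_i=\sum z_j=0$. Let $X$ be the total center of mass, and from now on let $r$ and $s$ refer to the distance $X_2-X_1$. Then $\sum dx_j^2=N\,dX^2+\mu\,dr^2+\sum dy_i^2+\sum dz_j^2$. Since $a$ is affine in Eq. (14), with constant slope $a'$,

$$
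\sum_jA_j\,dx_j=N_1N_2\,a(r)\,d(X_1+X_2)+\frac{a'}2\,d\Big(N_1\sum z_j^2-N_2\sum y_i^2\Big).
$$

As $X_1+X_2=2X+(N_1-N_2)r/N$, this is $(s/\kappa)\,dX$ plus the differential of a single-valued function of $r,y,z$. We remove the latter by a gauge transformation. At total angular momentum $n$, up to a constant independent of $n$,

$$
2\mu\ell^2H=h_n+h_{\rm int}+\varepsilon W(s)+O(\varepsilon B\eta/\ell),\qquad h_n=-\partial_s^2+(s-\kappa n)^2-1. \tag{15}
$$

The error is a potential of size $o(\varepsilon)$, which comes from replacing each distance between the groups by $r$. The operator $h_{\rm int}$ is the Dirichlet kinetic energy inside the groups, measured from its lowest eigenvalue, and is absent for $N=2$. Its ground state $\phi_{\rm int}$ is unique and symmetric within each group, and its gap is proportional to $\ell^2/\eta^2\to\infty$. On the whole $s$ axis, $h_n+h_{\rm int}$ therefore has the single zero mode $\phi_n\phi_{\rm int}$ and a gap equal to 2. The allowed region lies within $|s|<\Lambda$ and contains $|s|\le\Lambda/2$ for every internal configuration.

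Let $E_n$ be the lowest energy at angular momentum $n$, with the constant omitted. For $|n|\le M$ we use $\phi_n\phi_{\rm int}$, smoothly cut off near $|s|=\Lambda/2$, as a trial function. The cutoff errors are exponentially small in $1/\ell$, so Eq. (13) gives $E_n/u\le e_n+o(1)$.

For a lower bound we remove the walls in $s$ and replace $W$ by the function $\widetilde W$ equal to $W$ for $|s|<\Lambda$ and to $B$ elsewhere. The perturbation $\varepsilon\widetilde W$ has norm $O(\varepsilon B)$, far below the gap. Hence, uniformly in $n$,

$$
E_n/u\ge\int\widetilde W\phi_n^2\,ds-O(\varepsilon B^2)-O(B\eta/\ell).
$$

For $|\kappa n|\le\Lambda/2$ the integral is $D(n)+o(1)$, uniformly. For $|\kappa n|>\Lambda/2$ it exceeds $cB/2$, since $\phi_n^2$ has exponentially small weight in $|s|<\Lambda/4$. Thus

$$
E_n/u=e_n+o(1)\quad(|n|\le M),\qquad E_n/u\ge1/2\quad(|n|>M), \tag{16}
$$

and the ground state has $n=0$.

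The level spacings can be made exact. Run the construction with an input $e'$ in a small closed cube centered at $e=(e_n)_{0<|n|\le M}$, using one value of $C$ for the whole cube. The output $\Phi(e')_n=(E_n-E_0)/u$ is continuous in $e'$ and equals $e'_n+o(1)$ uniformly. For small $\ell$, the map $e'\mapsto e+e'-\Phi(e')$ sends the cube into itself. At a Brouwer fixed point, $E_n-E_0=ue_n$ for all $|n|\le M$.

The corresponding eigenstates $\Psi_n$, extended by zero, have $\langle h_n+h_{\rm int}\rangle=O(\varepsilon B)\to0$. By the gap, $\Psi_n$ is within $o(1)$ of $e^{inX}\phi_n\phi_{\rm int}/\sqrt{2\pi}$, up to a phase. Moreover $\|\phi_n-\phi_0\|\to0$ because $\kappa\to0$, and every particle is within $5\sqrt\ell$ of $X$. With suitable phases,

$$
\Big\|\frac1N\sum_je^{inx_j}\Psi_0-\Psi_n\Big\|\to0 .
$$

Take $Q(\theta)=\sum_jf(x_j-\theta)$, where $f(x)=\sum_{0<|n|\le M}f_ne^{inx}$ is real. Then $\langle Q_n^\dagger Q_n(t)\rangle=N^2|f_n|^2[e^{iue_nt}+o(1)]$, so the correlation is of order $N^2$. *Uniformly in $x$ and for all times,*

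$$
\frac{G(x,t)}{G(0,0)}=\frac12\sum_{k=1}^Mw_k\big[\cos(kx-ue_kt)+\cos(kx+ue_{-k}t)\big]+o(1). \tag{17}
$$

Both the positive numbers $e_{\pm k}$ and the limiting weights $w_k\propto|f_k|^2$ can be chosen freely.

Equation (17) saturates Eq. (7) in the limit, for every angle $u\tau$ and every finite set of weights. To see this, set $e_k=k$ for $k\ge1$. Take $e_{-k}$ arbitrarily small when $ku\tau<\pi$, and otherwise choose it so that $(e_{-k}+k)u\tau/\pi$ is a zero of $L$.

The choice $e_k=k$, $e_{-k}=\gamma k$ with small $\gamma>0$ gives

$$
\boxed{\;\frac{G(x,t)}{G(0,0)}=\frac12R(x-ut)+\frac12R(x+\gamma ut)+o(1),\qquad R(x)=\sum_kw_k\cos kx.\;} \tag{18}
$$

For the Fejér weights $w_k=2(M+1-k)/[M(M+1)]$, $R$ is a peak of width of order $1/M$, and $R\ge-1/M$. Half of the peak circles the ring forever without spreading, while the other half is almost at rest. Here $K\ge\frac12-\frac1{2M}-o(1)$ at all times, so the threshold $1/2$ cannot be lowered.

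Half a revolution cannot be replaced by any smaller angle $\Theta$ either. Let $\chi$ be a periodic triangular peak with mean one and half-width $(\pi-\Theta)/4$. Its Fourier coefficients obey $\chi_k\ge0$ and $\sup_{k\ne0}\chi_k<1$. Let $\chi*\chi$ be the convolution, normalized to have coefficients $\chi_k^2$. For large $C'$ the function

$$
1+C'\chi(x)-(C'+1)(\chi*\chi)(x-\pi)
$$

has zero mean and nonnegative Fourier coefficients, and it is at least one on $[0,\Theta]$. Truncating its uniformly convergent series and normalizing gives an admissible $R$ that is positive on $[0,\Theta]$. For small $\gamma$ and $\ell$, Eq. (18) then yields $K(t)>1/2$ for $0\le ut\le\Theta$.

Among general Hamiltonians, the thermal term in Eq. (9) is optimal too. Take one particle with an internal label $j=1,\dots,M$. Let its energy at angular momentum $n$ be $un$ for $n\ge0$ and $(j\Omega-u)|n|$ for $n<0$. Add offsets depending on $j$ so that the labels have the Fejér weights as Gibbs probabilities, and let $Q=\cos(x-\theta)$. As $\Omega\to\infty$ the levels $n<0$ become empty, and $n=0$ has probability $1-e^{-\beta u}$. Every transition $n\to n\pm1$ from $n\ge0$ moves with the frame, except $0\to-1$. Hence, at all times,

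$$
K(t)=\frac{1+e^{-\beta u}}2+\frac{1-e^{-\beta u}}2R(\Omega t)+o(1)\ge\frac{1+e^{-\beta u}}2-\frac1{2M}-o(1).
$$

For large $M$ and $\tau$ this approaches equality in Eq. (9).

These results clarify the earlier proposals. In the intact-cluster correlation of Ref. [11], the visibility of a harmonic with wave number $k$ is $|\cos(k^2t/N)|$, in the units used there, and it vanishes between revivals. By Eq. (12), no change of the Hamiltonian can retain the drift and keep the visibility above some $V>1/2$. The ring in Ref. [12] is classical, and any quantum version with a ground state and an ordinary angular coordinate obeys Eq. (7).

The argument also applies to a bounded order parameter $O$ that does not commute with $O^\dagger$. Define $K(t)=\mathrm{Re}[e^{-iut}\langle\{O^\dagger,O(t)\}\rangle]/\langle\{O^\dagger,O\}\rangle$. Repeating Eqs. (4)–(8) with the unequal weights $\langle O^\dagger O\rangle$ and $\langle OO^\dagger\rangle$ gives, for $u\tau>\pi$,

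$$
\overline K\le\frac{\langle O^\dagger O\rangle}{\langle\{O^\dagger,O\}\rangle}\Big(1+e^{-\beta(u-\pi/\tau)}\Big).
$$

For an average of single-spin operators with long-range order, the prefactor is $1/2+O(1/N)$ whatever the interactions. The ground-state oscillation of Ref. [6] has $K=\cos^2ut$ and reaches this limit for large $\tau$.

Our bounds concern the symmetrized equilibrium correlation and the measurements that it describes. They do not cover the protocols of Refs. [9,10], where the detected particle is removed and the remaining $N-1$ particles evolve from a nonequilibrium state. The models that approach the bounds are finely tuned and rotate very slowly, so they are consistent with Ref. [5].

In summary, the absence of a rotating ground-state soliton found in Ref. [1] extends beyond the mean-field approximation, to every particle number and every Hamiltonian. At most half of the ground-state density correlation can follow a sustained rotation, and density-dependent gauge potentials come arbitrarily close to this fraction.
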